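\documentclass[a4paper,12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Cinf}{C^\infty}
\newcommand{\Gh}{\Gamma_{\mathrm{hol}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator*{\complsum}{\widehat{\bigoplus}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
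\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\numberwithin{equation}{section}

\title{A Direct Proof of Howe Duality\\
for the Quantization of Symplectic Howe Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balleier and Wurzbacher proved that a symplectic Howe pair of compact
groups on a K\"ahler manifold induces a Howe duality on the holomorphic
sections of the prequantum bundle. Their proof rests on Sjamaar's theorem
that quantization commutes with singular reduction. We give a short direct
proof: an invariant section is written down near one orbit, transported
along a gradient flow, and extended by zero. Two hypotheses, admissibility
of the moment maps and existence of the complexified actions, are not
needed. We also determine exactly which orbits contribute. This involves a
condition on stabilizers that is not explicit in the original statement
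and cannot be omitted.
\end{abstract}

\section{Introduction}

A representation $U$ of a product $G_1\times G_2$ of compact connected Lie
groups carries a \emph{Howe duality} (\cite{Howe}) if it matches
irreducible representations of one factor with those of the other:
\[
 U\cong\complsum_{\alpha\in\DD}V_\alpha\otimes W_{\Lambda(\alpha)},
 \qquad \DD\subseteq\widehat{G_1},\quad
 \Lambda:\DD\to\widehat{G_2}\ \text{injective}. \tag{$*$}
\]
The hat on the sum stands for completion in the topology of $U$. A
classical counterpart was introduced by Balleier and Wurzbacher in
\cite{BW}. Two commuting hamiltonian actions on a symplectic manifold $M$,
with equivariant moment maps $\Phi_1$ and $\Phi_2$, form a \emph{symplectic
Howe pair} if
\[
 Z_{\Cinf(M)}\bigl(\Phi_j^*\Cinf(\Fg_j^*)\bigr)=\Phi_i^*\Cinf(\Fg_i^*)
 \qquad\text{for }\{i,j\}=\{1,2\}, \tag{$**$}
\]
where $Z$ denotes the Poisson centralizer. They derived from $(**)$ a
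correspondence $\Lambda$ between coadjoint orbits. Their main result
(\cite{BW}, Thm.\,4.5) is that in the K\"ahler case $\Lambda$ induces a
decomposition $(*)$ of the space $\Gh(M,L)$ of holomorphic sections of the
prequantum bundle.

The orbit correspondence is elementary, and its treatment was streamlined
by Skerritt and Vizman in \cite{SV}. The depth of the quantization theorem
lies in the appeal to \cite{Sj}, Thm.\,2.20. That result depends on the
holomorphic slice theorem (see also \cite{HL}), on the complex structure of
singular quotients, and on the structure of the unstable set. The theorem
of Guillemin and Sternberg \cite{GS} and its recent extension in
\cite{HHMM} concern compact manifolds and free actions on the moment level.
They do not suffice here, since the levels in question are often singular.
We know of no earlier proof that avoids the theory of singular quotients.

In this article we prove the theorem without that theory. Condition $(**)$
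makes the moment maps proper, and the shifting trick then leaves us with a
proper moment map $\Psi$ whose zero level is empty or a single orbit. Near
this orbit an invariant section is provided by the inverse function
theorem. We transport it along the gradient flow of $|\Psi|^2$. It stays
holomorphic because its $\dbar$-derivative solves a linear ordinary
differential equation, and it tends to zero at the boundary of the region
it reaches. The proof is finished by the classical theorem of Rad\'o
(\cite{Rudin}, Sect.\,15.1): \emph{a continuous function on a complex
manifold that is holomorphic outside its zero set is holomorphic.} Apart
from this and basic facts on Lie group actions, we use only the theorems of
Borel--Weil and Peter--Weyl.

Several ideas are borrowed. The gradient flow of $|\Psi|^2$ is Kirwan's
tool (\cite{Kir}). The growth of invariant sections along it is the key
observation of \cite{GS} and \cite{Sj}, used again in \cite{DLZ}. Our local
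construction is the easy, germ-level part of the usual construction of
slices. The two steps that we have not found in the literature are the
transport equation \eqref{eq:transport} and the use of Rad\'o's theorem.
Together they replace all global information on complexified orbits.

One point of the statement needs care. In \cite{BW} the sum runs over all
integral orbits in $\Phi_1(M)$, and the reduced line bundle is taken to
exist for each of them. A disconnected stabilizer can prevent this, and the
summand is then absent. We prove the formula with the exact index set, and
Remark~\ref{rem:compare} compares the two formulations. The examples of the
last section show that the distinction matters even for effective actions
on compact manifolds. All references to \cite{BW} are to the arXiv version.

\section{Orbits of a Symplectic Howe Pair}

Let $(M,\omega)$ be a connected, second countable symplectic manifold. Let
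the connected Lie groups $G_1$ and $G_2$ act properly on $M$ and form a
symplectic Howe pair. We write $\xi^M$ for fundamental vector fields, so
that $\dd\Phi_i^\xi=\omega(\xi^M,\cdot)$, and $\orb_\alpha$ for the
coadjoint orbit through $\alpha$. Throughout, $\{i,j\}=\{1,2\}$,
$K=G_1\times G_2$ and $\Phi=(\Phi_1,\Phi_2)$.

\begin{Lemma}\label{lem:fibres}
The map $\Phi_i$ induces a homeomorphism $M/G_j\to\Phi_i(M)$. In particular
its fibres are the $G_j$-orbits, and $\Phi$ is $K$-equivariant. If $G_j$ is
compact, then $\Phi_i$ is proper.
\end{Lemma}

\begin{proof}
By the chain rule, a function centralizes $\Phi_j^*\Cinf(\Fg_j^*)$ if and
only if it commutes with all $\Phi_j^\xi$, that is, if and only if it is
$G_j$-invariant. So $(**)$ says that
\[
 \Cinf(M)^{G_j}=\Phi_i^*\Cinf(\Fg_i^*).
\]
Hence $\Phi_i$ is $G_j$-invariant. Let $A\subseteq M$ be closed and
$G_j$-invariant, and let $z\notin A$. The slice theorem for proper actions
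gives an invariant smooth function equal to $1$ at $z$ and to $0$ on $A$.
It has the form $h\circ\Phi_i$, so $\Phi_i(z)\notin\overline{\Phi_i(A)}$.
Taking for $A$ an orbit, we see that $M/G_j\to\Phi_i(M)$ is injective.
Taking $A$ arbitrary, we see that it is closed.

If $G_j$ is compact, averaging yields an invariant smooth proper function
$M\to[0,\infty)$. It too has the form $h\circ\Phi_i$. Since $h$ is bounded
on compact sets, $\Phi_i$ is proper.
\end{proof}

The orbit correspondence follows at once.

\begin{Thm}\label{thm:orbits}
Let $G_1$ and $G_2$ be as above.
\begin{enumerate}
\item For $z\in M$ and $\alpha_i=\Phi_i(z)$ one has
$\Phi_1^{-1}(\orb_{\alpha_1})=K\cdot z=\Phi_2^{-1}(\orb_{\alpha_2})$. The
rule $\orb_{\alpha_1}\mapsto\orb_{\alpha_2}$ defines a homeomorphism
$\Lambda:\Phi_1(M)/G_1\to\Phi_2(M)/G_2$.
\item In the same notation, $\Phi_j$ induces a $G_j$-equivariant
symplectomorphism from $M_{\alpha_i}=\Phi_i^{-1}(\alpha_i)/G_{i,\alpha_i}$
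onto $\orb_{\alpha_j}$.
\item For any $\alpha\in\Fk^*$, the set $\Phi^{-1}(\orb_\alpha)$ is one
$K$-orbit if $\orb_{\alpha_1}$ and $\orb_{\alpha_2}$ correspond under
$\Lambda$, and is empty otherwise.
\end{enumerate}
\end{Thm}

\begin{proof}
Dividing the homeomorphism of Lemma~\ref{lem:fibres} by $G_i$ gives a
homeomorphism $M/K\to\Phi_i(M)/G_i$. This proves (i) and (iii).

For (ii), note that $\Phi_j$ maps $\Phi_i^{-1}(\alpha_i)=G_j\cdot z$
equivariantly, hence submersively, onto $\orb_{\alpha_j}$. The fibre
through $y$ is $G_i\cdot y\cap\Phi_i^{-1}(\alpha_i)=G_{i,\alpha_i}\cdot y$,
so this map is the quotient map. By equivariance,
\begin{equation}\label{eq:kks}
 \omega(\xi^M,\eta^M)=\langle\Phi_j,[\xi,\eta]\rangle
 \qquad(\xi,\eta\in\Fg_j).
\end{equation}
Thus the Kirillov--Kostant--Souriau form pulls back to the restriction of
$\omega$, which is the defining property of the reduced form.
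\end{proof}

\begin{Rem}
This is Thm.\,2.8 of \cite{BW}, without the openness or closedness
assumptions made there for the continuity of $\Lambda^{\pm1}$. The
description of the fibres of $\Phi_i$ is from \cite{BW}, and the proof of
(ii) follows \cite{SV}. The quantization theorem will not depend on (ii).
\end{Rem}

\section{Prequantization and Integrality}

From now on $G_1$ and $G_2$ are compact. As in \cite{BW}, Sect.\,3, we fix
a \emph{linearized prequantum bundle} $L\to M$. This is a hermitian line
bundle with a unitary connection of Chern form $\omega$, together with a
lift of the $K$-action that preserves these data and satisfies Kostant's
formula (\cite{Kos})
\begin{equation}\label{eq:kostant}
 \xi^L=\widetilde{\xi^M}+2\pi\,\Phi^\xi\cdot\I R\qquad(\xi\in\Fk).
\end{equation}
Here the tilde is the horizontal lift, $R$ is the radial vector field of
the fibres, and $\I R$ generates their rotation. The stabilizer $K_z$ of a
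point $z$ therefore acts on $L_z$ by a character $\chi_z$ with differential
$2\pi\I\,\Phi(z)|_{\Fk_z}$.

For a compact connected group $G$, a point $\alpha\in\Fg^*$ and its orbit
are called \emph{integral} if the connected group $G_\alpha$ has a
character $\chi_\alpha$ with differential $2\pi\I\,\alpha|_{\Fg_\alpha}$.

\begin{Def}\label{def:Lint}
Let $\alpha_i=\Phi_i(z)$. The orbit $\orb_{\alpha_i}$ is
\emph{$L$-integral} if it is integral and $\chi_z=\chi_{\alpha_i}$ on
$G_{i,z}$. We denote by $\DD$ the set of $L$-integral orbits in
$\Phi_1(M)$.
\end{Def}

By Theorem~\ref{thm:orbits}(i) the choice of $z$ does not matter. The two
characters have the same differential on $\Fg_{i,z}$, so the second
condition is automatic when $G_{i,z}$ is connected.

\begin{Prop}\label{prop:integral}
Let $z\in M$ and $\alpha=(\alpha_1,\alpha_2)=\Phi(z)$. The following are
equivalent:
\begin{enumerate}
\item $\orb_{\alpha_1}$ is $L$-integral;
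\item $\alpha$ is integral and $\chi_z=\chi_\alpha$ on $K_z$;
\item $\orb_{\alpha_2}$ is $L$-integral.
\end{enumerate}
\end{Prop}

\begin{proof}
By symmetry it suffices to compare (i) and (ii), and (ii) gives (i) by
restriction. Assume (i). The projection $K_z\to G_{2,\alpha_2}$ has kernel
$G_{1,z}$. It is onto, because $g_2\in G_{2,\alpha_2}$ implies
$g_2z\in\Phi_2^{-1}(\alpha_2)=G_1\cdot z$. Hence the character
$(g_1,g_2)\mapsto\chi_z(g_1,g_2)\chi_{\alpha_1}(g_1)^{-1}$ of $K_z$
descends to $G_{2,\alpha_2}$, where its differential is $2\pi\I\,\alpha_2$.
This is (ii).
\end{proof}

\begin{Rem}\label{rem:reduced}
Let $\alpha_1$ be integral. Every point of
$\Phi_1^{-1}(\alpha_1)=G_2\cdot z$ has $G_1$-stabilizer $G_{1,z}$, and this
group acts on all fibres of $L\otimes\chi_{\alpha_1}^{-1}$ over the level
by the same character. So $\orb_{\alpha_1}\in\DD$ means precisely that this
bundle descends to a line bundle $L(M_{\alpha_1})$ on
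$M_{\alpha_1}\cong\orb_{\alpha_2}$. By the proof above, it is then the
homogeneous bundle defined by $\chi_{\alpha_2}$. If
$\orb_{\alpha_1}\notin\DD$, every invariant local section over the level
vanishes.
\end{Rem}

\section{Quantization in the K\"ahler Case}

We first study invariant sections in general. Let $K$ act holomorphically
on a K\"ahler manifold $N$, with metric $\omega(\cdot,J\cdot)$ and
equivariant moment map $\Psi$. Let $E\to N$ be a \emph{holomorphic}
linearized prequantum bundle, which means that $E$ and the action on it are
holomorphic and that the connection is the Chern connection.

\begin{Lemma}\label{lem:local}
Let $\Psi(p)=0$ and let $e\in E_p$ be fixed by $H=K_p$. Then there is a
$K$-invariant holomorphic section $\sigma$ of $E$ on a neighbourhood of
$K\cdot p$ with $\sigma(p)=e$.
\end{Lemma}

\begin{proof}
The fields $\xi^E$ and $J\xi^E$ integrate to a local holomorphic action of
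$K^\C$ near $e$, covering one near $p$. Choose an $H$-invariant splitting
$\Fk=\Fh\oplus\Fm$. By the identity \eqref{eq:kks} for $\Psi$, the space
$\Fm\cdot p$ is isotropic, hence orthogonal to $J(\Fm\cdot p)$. So
$\Fm^\C\to T_pN$ is injective.

Averaging over $H$ gives an $H$-equivariant holomorphic chart
$(N,p)\to(T_pN,0)$ with differential the identity, and an $H$-invariant
holomorphic section $\tau$ near $p$ with $\tau(p)=e$. Let $S\subseteq N$
correspond in this chart to the orthogonal complement of $\Fm^\C\cdot p$.
By the inverse function theorem, $(\zeta,w)\mapsto\exp(\zeta)w$ is an
$H$-equivariant biholomorphism between neighbourhoods of
$(0,p)\in\Fm^\C\times S$ and of $p\in N$. Thus
\[
 \sigma(\exp(\zeta)w)=\exp(\zeta)\,\tau(w)
\]
defines an $H$-invariant holomorphic section near $p$.

The complex submanifold $\tau(S)$ of $E$ is $H$-invariant, hence locally
$H^\C$-invariant. Every $g\in K^\C$ near $1$ is a product
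$\exp(\zeta)\exp(\zeta')$ with small $\zeta\in\Fm^\C$ and
$\zeta'\in\Fh^\C$. Therefore $\sigma(gw)=g\,\tau(w)$ for
$(g,w)\in K^\C\times S$ near $(1,p)$. It follows that
$\sigma(ky)=k\,\sigma(y)$ for $k$ in an open neighbourhood $Q$ of $H$ in
$K$ and $y$ in an open neighbourhood $B$ of $p$. Since $K\setminus Q$ is
compact, we can shrink $B$ so that $kB\cap B=\emptyset$ for $k\notin Q$.
Then $ky\mapsto k\,\sigma(y)$ is well defined on $K\cdot B$ and is the
required section.
\end{proof}

To globalize, we regard sections of $E$ as fibrewise linear functions $f$
on the total space $X$ of $E^*$. For $U\subseteq N$ let $\|f\|_U$ be the
supremum of $|f|$ on the unit vectors over $U$, with $\|f\|_\emptyset=0$.
Choose an invariant inner product on $\Fk$ with orthonormal basis
$(\xi_a)$, and define a $K$-invariant vector field on $X$ by
\[
 Y=\sum_a\psi_aZ_a,\qquad Z_a=J\xi_a^X,\qquad\psi_a=-\Psi^{\xi_a}.
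\]
An invariant holomorphic function $f$ satisfies $Z_af=\I\,\xi_a^Xf=0$, and
so $Yf=0$.

On the dual bundle, \eqref{eq:kostant} reads
$\xi^X=\widetilde{\xi^N}-2\pi\Psi^\xi JR$. Horizontal lifting commutes with
$J$, and $J\xi^N=\grad\Psi^\xi$. Hence
\[
 Y=-\tfrac12\bigl(\grad|\Psi|^2\bigr)^{\sim}-2\pi|\Psi|^2R.
\]
The flow $F_t$ of $Y$ is thus fibrewise linear, covers the descending
gradient flow $\varphi_t$ of $\frac12|\Psi|^2$, and satisfies
\begin{equation}\label{eq:decay}
 |F_tv|=|v|\exp\Bigl(-2\pi\int_0^t|\Psi(\varphi_uy)|^2\,\dd u\Bigr)
 \qquad(v\in E_y^*).
\end{equation}
If $\Psi$ is proper, each forward trajectory of $\varphi_t$ stays in a
compact set, and $F_t$ is defined for all $t\ge0$.

\begin{Lemma}\label{lem:extend}
Let $\Psi$ be proper, $\eps>0$ and $U=\{|\Psi|<\eps\}$.
\begin{enumerate}
\item Every $f\in\Gh(N,E)^K$ satisfies $\|f\|_N=\|f\|_U$.
\item Every $f_0\in\Gh(U,E)^K$ with $\|f_0\|_U<\infty$ extends to an
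element of $\Gh(N,E)^K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A trajectory that enters $X|_U$ stays there. Let $W$ be the set of points
of $X$ whose forward trajectory enters $X|_U$. It is open, $K$-invariant
and a union of fibres. By \eqref{eq:decay},
\begin{equation}\label{eq:outside}
 |F_tv|\le e^{-2\pi\eps^2t}|v|\qquad(v\notin W,\ t\ge0).
\end{equation}

(i) We have $f(v)=f(F_tv)$. For $v\in W$ this gives
$|f(v)|\le\|f\|_U|v|$. For $v\notin W$, the point $F_tv$ approaches the
zero section over a compact subset of $N$, so $f(v)=0$.

(ii) Put $f(v)=f_0(F_tv)$ for $v\in W$ and large $t$, and $f=0$ outside
$W$. Since $Yf_0=0$, this is well defined and extends $f_0$. The function
$f$ is $K$-invariant, fibrewise linear, constant along trajectories, and
smooth on $W$.

\emph{It is continuous on $X$.} Indeed $|f(v)|\le\|f_0\|_U|v|$ everywhere,
and so $|f(v)|=|f(F_tv)|\le\|f_0\|_U|F_tv|$ for all $t\ge0$. For
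$v_0\notin W$, \eqref{eq:outside} then gives
\[
 \limsup_{v\to v_0}|f(v)|\le\|f_0\|_U\,e^{-2\pi\eps^2t}|v_0|
 \longrightarrow0\qquad(t\to\infty).
\]

\emph{It is holomorphic on $W$.} Let $\beta=\dbar f$ on $W$. The identity
$2\beta(V)=\dd f(V)+\I\,\dd f(JV)$ and the $K$-invariance of $f$ give
$Z_af=2\beta(Z_a)$. The flow of $Z_a$ is holomorphic, so
$\Lie_{Z_a}\beta=\dbar(Z_af)$. Using $Yf=0$ we obtain
\begin{equation}\label{eq:transport}
\begin{split}
 \Lie_Y\beta
 &=\sum_a\bigl(\psi_a\,\dbar(Z_af)+\beta(Z_a)\,\dd\psi_a\bigr)\\
 &=\dbar(Yf)+\sum_a\beta(Z_a)\,(\dd\psi_a-2\dbar\psi_a)
  =\sum_a\beta(Z_a)\,(\partial\psi_a-\dbar\psi_a).
\end{split}
\end{equation}
The right-hand side is pointwise linear in $\beta$. For $v\in W$, the curve
$t\mapsto(F_t^*\beta)_v$ in $T_v^*X\otimes\C$ therefore solves a
homogeneous linear differential equation. It vanishes for large $t$,
because $f=f_0$ on $X|_U$. Hence $\beta_v=0$.

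Since $W$ contains $\{f\ne0\}$, Rad\'o's theorem shows that $f$ is
holomorphic on $X$.
\end{proof}

The two lemmas combine as follows.

\begin{Prop}\label{prop:oneorbit}
Let $\Psi$ be proper. If $\Psi^{-1}(0)$ is empty, then $\Gh(N,E)^K=0$. If
$\Psi^{-1}(0)=K\cdot p$, then evaluation at $p$ is an isomorphism
\[
 \Gh(N,E)^K\cong(E_p)^{K_p}.
\]
\end{Prop}

\begin{proof}
By properness, each neighbourhood of $\Psi^{-1}(0)$ contains the compact
set $\{|\Psi|\le\eps\}$ for small $\eps$. Letting $\eps\to0$ in
Lemma~\ref{lem:extend}(i), we see that an invariant section vanishing on
$\Psi^{-1}(0)$ is zero. This gives the first assertion and injectivity. The
section of Lemma~\ref{lem:local} is defined and bounded on
$\{|\Psi|<\eps\}$ for small $\eps$, so Lemma~\ref{lem:extend}(ii) gives
surjectivity.
\end{proof}

We return to the Howe pair and recall the Borel--Weil theorem
(\cite{Serre}). An integral orbit $\orb_\alpha$ of a compact connected
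group $G$ is an invariant K\"ahler manifold with the inclusion as moment
map. The homogeneous bundle $L_\alpha$ defined by $\chi_\alpha$ is a
holomorphic linearized prequantum bundle on it. The map
$\orb_\alpha\mapsto V_\alpha=\Gh(\orb_\alpha,L_\alpha)$ is a bijection from
the integral orbits onto $\widehat G$, and for $G=K$ one has
$V_\alpha=V_{\alpha_1}\otimes V_{\alpha_2}$.

\begin{Thm}\label{thm:main}
Let the compact connected Lie groups $G_1$ and $G_2$ act holomorphically on
a K\"ahler manifold $M$ and form a symplectic Howe pair. Let $L$ be a
holomorphic linearized prequantum bundle. Then, as a representation of
$G_1\times G_2$,
\[
 \Gh(M,L)\cong\complsum_{\orb_{\alpha_1}\in\DD}
 \Gh(\orb_{\alpha_1},L_{\alpha_1})\otimes\Gh(\orb_{\alpha_2},L_{\alpha_2}),
 \qquad\orb_{\alpha_2}=\Lambda(\orb_{\alpha_1}).
\]
In particular, $\Gh(M,L)$ carries a Howe duality $(*)$.
\end{Thm}

\begin{proof}
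Let $\alpha\in\Fk^*$ be integral, and let $\orb_\alpha^-$ be its orbit with
the opposite complex and symplectic structures. We apply the shifting trick
of \cite{GS}, with
\[
 N=M\times\orb_\alpha^-,\qquad E=L\boxtimes\overline{L_\alpha},\qquad
 \Psi(z,\lambda)=\Phi(z)-\lambda.
\]
A holomorphic section of $E$ restricts on $\{z\}\times\orb_\alpha^-$ to an
element of $L_z\otimes\overline{V_\alpha}$. Its coefficients in a basis of
$\overline{V_\alpha}\cong V_\alpha^*$ are fixed linear combinations of its
values at finitely many points of the orbit, so they are holomorphic in
$z$. Thus $\Gh(N,E)=\Gh(M,L)\otimes V_\alpha^*$, and
\[
 \Hom_K\bigl(V_\alpha,\Gh(M,L)\bigr)=\Gh(N,E)^K.
\]

By Lemma~\ref{lem:fibres}, $\Psi$ is proper. By
Theorem~\ref{thm:orbits}(iii), its zero level is empty unless
$\orb_{\alpha_2}=\Lambda(\orb_{\alpha_1})$. In that case it is the orbit of
a point $p=(z,\alpha)$ with $\Phi(z)=\alpha$, and $K_p=K_z$ acts on $E_p$
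by $\chi_z\chi_\alpha^{-1}$. Propositions~\ref{prop:oneorbit}
and~\ref{prop:integral} now show that $V_\alpha$ has multiplicity one if
$\orb_{\alpha_1}\in\DD$ and $\orb_{\alpha_2}=\Lambda(\orb_{\alpha_1})$, and
multiplicity zero otherwise. Proposition~\ref{prop:integral} also shows
that $\Lambda(\DD)$ consists of integral orbits.

By the Peter--Weyl theorem, the sum of the isotypic components is dense in
the Fr\'echet space $\Gh(M,L)$. This proves the formula. It has the form
$(*)$ because $\Lambda$ is injective.
\end{proof}

\begin{Rem}\label{rem:compare}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\begin{enumerate}
\item Thm.\,4.5 of \cite{BW} assumes in addition that the moment maps are
admissible and that the complexified groups act. Admissibility follows from
the properness in Lemma~\ref{lem:fibres}, and we have used $K^\C$ only
locally.
\item The sum in \cite{BW} runs over all integral orbits in $\Phi_1(M)$,
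and $L_{\alpha_2}$ arises there as the reduced bundle $L(M_{\alpha_1})$. If
this is read as the sheaf of invariant sections on the level set, the
summands outside $\DD$ vanish by Remark~\ref{rem:reduced}, and the two
formulas are identical. If $L_{\alpha_2}$ is read as the Borel--Weil
bundle, Theorem~\ref{thm:main} shows that the formula of \cite{BW} holds
exactly when every integral orbit in $\Phi_1(M)$ is $L$-integral. This is
the case if the stabilizers $G_{1,z}$ are connected, as in all three
examples of \cite{BW}, but it fails in general. For the same reason, the
conservation of integrality in \cite{BW}, Thm.\,3.7, has to be replaced by
Proposition~\ref{prop:integral}.
\item Moment maps whose zero level is one orbit are studied by
index-theoretic methods in \cite{Par}.
\end{enumerate}
\end{Rem}

\section{Examples}

The following examples concern the index set $\DD$ and the hypotheses we
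have dropped. We identify $\mathfrak{u}(1)^*$ with $\R$ so that $m\in\Z$
belongs to the character $t\mapsto t^m$. We also use that a smooth
rotation-invariant function of $z\in\C$ is a smooth function of $|z|^2$,
with parameters allowed (see \cite{Schwarz}).

\subsection{$(U(1),U(1))$ on $\C$ and on the disc}

Let $M=\C$, and let $L$ be trivial with $|1|^2=e^{-\pi|z|^2}$. For
$b\in\{1,2\}$ let $(t_1,t_2)$ act by $z\mapsto t_1^2t_2^bz$, and trivially
on the fibre. Then $\Phi_1=-2\pi|z|^2$ and $\Phi_2=-b\pi|z|^2$, so $(**)$
and all other hypotheses of \cite{BW} hold. The section $z^n$ has weight
$(-2n,-bn)$. The integral point $-1\in\Phi_1(M)$ therefore does not
contribute. Its partner $-b/2$ is not integral for $b=1$. For $b=2$ it is
integral, and the summand is absent all the same. This agrees with
Theorem~\ref{thm:main}: for $z\ne0$ the group $G_{1,z}=\{\pm1\}$ acts
trivially on $L_z$, so $\DD=\{0,-2,-4,\dots\}$.

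Now take the unit disc with $|1|^2=1-|z|^2$, and let both circles act with
weight one. Then $\Phi_1=\Phi_2=-|z|^2/(1-|z|^2)$, and $(**)$ holds again.
The group $\C^*$ does not act, but Theorem~\ref{thm:main} applies and
returns the Taylor expansion.

\subsection{$(SU(2),U(1))$ on a Hirzebruch surface}

Let $M$ be the K\"ahler quotient of
\[
 \{(x,w_0,w_1)\in\C^2\times\C\times\C\ :\
 \pi|w_0|^2+\pi|w_1|^2=1,\ \ \pi|x|^2=1+3\pi|w_1|^2\}
\]
by the free action $(ax,\,bw_0,\,a^{-3}bw_1)$ of $(a,b)\in U(1)^2$. Let
$G_1=SU(2)$ act on $x$ and $G_2=U(1)$ on $w_1$. Both actions are effective.
Put $r=\pi|w_1|^2$, so that $\Phi_2=-r$.

The $G_2$-invariant smooth functions are the smooth functions of
$([x],r)\in\PS_1(\C)\times[0,1]$. The map $\Phi_1$ embeds this product as
the shell of radii $1\le 1+3r\le4$ in $\mathfrak{su}(2)^*$, normalized so
that the sphere of radius $d$ belongs to the space $\C_d[x]$ of homogeneous
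polynomials of degree $d$. The $G_1$-orbits are the levels of $r$. Hence
$(**)$ holds.

The sections of the prequantum bundle are the polynomials that transform
under $U(1)^2$ by the factor $ab$. Thus
\[
 \Gh(M,L)=w_0\,\C_1[x]\ \oplus\ w_1\,\C_4[x].
\]
The integral spheres of radii $2$ and $3$ lie in $\Phi_1(M)$ but do not
contribute. Over them $G_{1,z}\cong\Z/3\Z$, and $\Lambda$ sends them to the
non-integral points $-1/3$ and $-2/3$. As Proposition~\ref{prop:integral}
predicts, $\DD$ consists of the two boundary spheres.

\end{document}
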